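\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{A short proof that a degenerate chemotaxis system\\ has an exponential attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efendiev and Zhigun proved that a chemotaxis system with porous medium diffusion has an exponential attractor in $L^\infty\times W^{1,\infty}$. We give a short proof of their theorem. An energy estimate and one integration by parts show that, over a short time, the semigroup contracts the $H^{-1}\times L^2$ distance up to a fixed compact norm of the difference of the initial data. An elementary covering argument then produces the attractor. The proof needs no propagation of positivity, no classical regularity of the density, and no function spaces on level sets. It also covers an endpoint case of the reaction term that was previously excluded.
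\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^N$, $N\in\{1,2,3\}$, be a smooth bounded domain. Consider
\begin{equation}\label{sys}
\begin{aligned}
M_t&=\Div(M^\alpha\nabla M-M^\gamma\nabla\rho)-f(M,\rho),\\
\rho_t&=\Delta\rho-g(M,\rho)
\end{aligned}
\end{equation}
in $(0,\infty)\times\Omega$, with $M=0$ and $\rho=1$ on $\partial\Omega$. We assume that
\begin{equation}\label{exps}
1+\tfrac\alpha2<\gamma<\alpha,\qquad \beta\ge1+\tfrac\alpha2,\qquad 0\le\xi<\alpha-\gamma+2,
\end{equation}
and that for $M,\rho\ge0$
\begin{equation}\label{fg}
\begin{gathered}
f(M,\rho)=F_5M+\tilde f(M^\beta,\rho),\qquad f(0,\rho)=0,\\
f(M,\rho)\ge F_2M-F_3,\qquad |f(M,\rho)|\le F_1(1+M^\xi)^{1/2},\\
g(M,\rho)=G_1\rho+g_2(\rho)M,\qquad |g_2(\rho)|\le G_2,\qquad g_2(0)\le0.
\end{gathered}
\end{equation}
Here $\tilde f$ and $g_2$ are locally Lipschitz, $F_2,F_5>0$, and $F_1,F_3,G_1,G_2\ge0$. The \emph{parameters} are $\Omega$, the constants above, and the local $W^{1,\infty}$ norms of $\tilde f$ and $g_2$.

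As in \cite{EZh18}, a \emph{weak solution} is a nonnegative pair $(M,\rho)$ such that, for every $T>0$,
\begin{gather*}
M\in L^\infty((0,T)\times\Omega),\qquad \rho\in L^\infty(0,T;W^{1,\infty}),\\
M^{\alpha+1},\ \rho-1\in L^2(0,T;H^1_0),\qquad M_t,\ \rho_t\in L^2(0,T;H^{-1}),
\end{gather*}
and \eqref{sys} holds in $L^2(0,T;H^{-1})$. Put $V=L^\infty(\Omega)\times W^{1,\infty}(\Omega)$. The phase space $V_+$ consists of the nonnegative pairs in $V$ with $\rho=1$ on $\partial\Omega$. This compatibility condition is implicit in \cite{EZh18}: for any weak solution, $\rho(t)\to\rho(0)$ uniformly as $t\to0$.

\begin{theorem}\label{main}
Under \eqref{exps} and \eqref{fg}, problem \eqref{sys} generates a semigroup $S(t)$ on $V_+$, and this semigroup has an exponential attractor $\M\subset V_+$. More precisely:
\begin{enumerate}
\item[(i)] $\M$ is compact in $V$, and bounded in $C^\theta(\Ob)\times C^{2+\theta}(\Ob)$ for some $\theta\in(0,1)$;
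\item[(ii)] $S(t)\M\subset\M$ for all $t\ge0$;
\item[(iii)] there are $a>0$ and an increasing function $Q$ such that
\[\dist_V(S(t)u,\M)\le Q(\|u\|_V)\,e^{-at}\qquad(u\in V_+,\ t\ge0);\]
\item[(iv)] $\M$ has finite fractal dimension in $V$.
\end{enumerate}
The exponent $\theta$, the rate $a$, the function $Q$, and the bounds in (i) and (iv) depend only on the parameters.
\end{theorem}

\paragraph{Previous work.}
For the scalar porous medium equation, Efendiev and Zelik \cite{EZe} constructed an exponential attractor when $f'(0)>0$. They also showed that the global attractor can be infinite-dimensional when $f'(0)<0$. Their idea is that the reaction damps perturbations where the solution is small, while diffusion smooths them elsewhere. \c{S}en and Sonner \cite{SS} streamlined that $L^1$ argument and extended it to biofilm systems without chemotaxis.

Theorem \ref{main} with $\beta>1+\alpha/2$ is the main theorem of Efendiev and Zhigun \cite{EZh18}, and theirs is the only proof I know of. Beyond well-posedness, dissipativity and H\"older continuity, it uses:
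\begin{enumerate}
\item a lower bound for $M(t)$ on $\{M(0)>\delta\}$, proved by Moser iteration for $1/M$ and approximation;
\item classical $C^{1,2}$ estimates for $M$ on these sets;
\item interior second-order Sobolev estimates for the difference of two solutions;
\item families of space-time function spaces depending on a base point, the uniform compactness of their embeddings, and an abstract attractor theorem for such families.
\end{enumerate}

\paragraph{What is new.}
We keep the idea of \cite{EZe} and the $H^{-1}\times L^2$ energy of \cite{ES,EZh11,EZh18}, but need none of these four ingredients. Two short arguments replace them. First, we separate small from large densities \emph{at a fixed time}, by one Caccioppoli-type integration by parts (Lemma \ref{cacc}). Thus no level set has to be followed in time. Second, we add a weaker energy with a weight that decreases linearly in time. This moves the whole error term to the initial time (Proposition \ref{contr}) and gives
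\[
\|S(\tau)u_1-S(\tau)u_2\|_X\le q\bigl(\|u_1-u_2\|_X+\|u_1-u_2\|_Y\bigr),\qquad q<1,
\]
for two fixed norms, the second compact with respect to the first. Thus no space-time compactness is needed either. The endpoint $\beta=1+\alpha/2$ requires no extra work.

The passage from such an inequality to an exponential attractor follows well-known ideas \cite{EFNT,EMZ,P,CL}, surveyed in \cite{CS}. We prove it in full in Section \ref{constr}.

\paragraph{Notation.}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Let $A=-\Delta:H^1_0\to H^{-1}$, and let $\|w\|_{-1}=\|\nabla A^{-1}w\|$ be the norm of $H^{-1}$. The positive constants $c,C$ depend only on the parameters and may change from line to line.

\section{Background results and the absorbing set}\label{back}

We quote three results, all of which are also quoted in \cite{EZh18}. None of them uses the sign of $F_5$, on which finite dimensionality depends.

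\medskip\noindent
\textbf{(A) Well-posedness and dissipativity} \cite{ES,EZh11,EZS}. \emph{Each $u\in V_+$ is the initial value of a unique global weak solution $S(t)u$. The maps $S(t)$ form a semigroup on $V_+$, and}
\[
\|S(t)u\|_V\le C_0\|u\|_V^{r}e^{-\omega t}+R_0\qquad(t\ge0),
\]
\emph{where $C_0,r,\omega,R_0>0$ depend only on the parameters.}

This is known for $\beta=1+\alpha/2$ and any real $F_5$. That case includes every larger $\beta$, since $s\mapsto|s|^{\beta/(1+\alpha/2)}$ is locally Lipschitz.

\medskip\noindent
\textbf{(B) H\"older continuity for scalar porous medium equations} (\cite[Theorems 2.I and 3.I]{I}; see also \cite{PV}). \emph{Let $M\ge0$ be a weak solution of}
\[
M_t=\Div(M^\alpha\nabla M+M^{\alpha/2}b)+b_0\quad\text{in }(0,3)\times\Omega,\qquad M=0\quad\text{on }(0,3)\times\partial\Omega,
\]
\emph{with $M,|b|,|b_0|\le L$. Then $M$ is bounded in $C^{\theta/2,\theta}([1,3]\times\Ob)$. The exponent $\theta\in(0,1)$ and the bound depend only on $L,\alpha,\Omega$.}

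Our solutions belong to the usual energy class for this theorem, namely $M\in C([0,T];L^2)$ and $M^{1+\alpha/2}\in L^2(0,T;H^1_0)$. To see this, test with $(M-\varepsilon)_+$, which is a Lipschitz function of $M^{\alpha+1}$, and let $\varepsilon\to0$.

\medskip\noindent
\textbf{(C) Regularity for the heat equation} \cite[Chapter IV]{LSU}. \emph{Let $\rho_t-\Delta\rho=\varphi$ in $(0,3)\times\Omega$, with $\rho=1$ on $(0,3)\times\partial\Omega$, and let $\theta\in(0,1)$. Bounds for $\rho$ and $\varphi$ in $L^\infty$ give a bound for $\rho$ in $C^{\theta/2,\theta}([1,3]\times\Ob)$. If $\varphi$ is also bounded in that space, then $\rho$ is bounded in $C^{1+\theta/2,2+\theta}([2,3]\times\Ob)$.}

\medskip
Define
\[
B_0=\Bigl\{u\in V_+:\ \sup_{t\ge0}\|S(t)u\|_V\le R_0+1\Bigr\},\qquad B=S(2)B_0 .
\]
Then $S(t)B\subset B\subset B_0$ for $t\ge0$. By (A),
\begin{equation}\label{absorb}
S(t)u\in B\quad\text{if }\ \|u\|_V\le s\ \text{ and }\ t\ge T(s):=2+\omega^{-1}\log(1+C_0s^r).
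\end{equation}
Consider a trajectory starting in $B_0$, on any time interval $(t,t+3)$. Apply (B) with $b=-M^{\gamma-\alpha/2}\nabla\rho$ and $b_0=-f(M,\rho)$. Then apply the two parts of (C) with $\varphi=-g(M,\rho)$, recalling that $g$ is locally Lipschitz. We obtain $\theta$ and $R$, depending only on the parameters, such that
\begin{equation}\label{holder}
\|u\|_{C^\theta\times C^{2+\theta}}\le R,\qquad
\|S(t)u-S(t')u\|_V\le R|t-t'|^{\theta/2}\qquad(u\in B,\ t,t'\ge0).
\end{equation}

\section{Contraction up to a compact norm}

Let $(M_i,\rho_i)(t)=S(t)u_i$ for $i=1,2$, where $\|u_i\|_V\le R_0+1$. By (A), both solutions are bounded by $C$ in $V$. Put
\begin{gather*}
W=M_1-M_2,\qquad v=\rho_1-\rho_2,\qquad z=A^{-1}W,\\
m=\max(M_1,M_2),\qquad h=m^{\alpha/2}|W|,\qquad \sigma=\gamma-1-\tfrac\alpha2>0 .
\end{gather*}
We use an energy $E$, a weaker energy $P$, and a dissipation $D$:
\[
E=\|\nabla z\|^2+\kappa\|v\|^2,\qquad
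P=\|z\|^2+\|v\|_{-1}^2,\qquad
D=\|h\|^2+\|\nabla z\|^2+\|\nabla v\|^2 .
\]
The constant $\kappa>0$ is fixed in the next lemma. Poincar\'e's inequality gives $P\le CE$ and $E\le CD$. By the definition of a weak solution, $z\in H^1(0,T;H^1_0)$ and $v\in L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$. Hence $E$ and $P$ are locally absolutely continuous, and the computations below are valid for almost every $t$.

\begin{lemma}\label{energy}
For a suitable $\kappa>0$, depending only on the parameters,
\[
E'+cD\le C\bigl(\|m^\sigma\nabla z\|^2+P\bigr)\qquad\text{and}\qquad |P'|\le C\sqrt{PD}.
\]
\end{lemma}

\begin{proof}
Subtracting the equations gives
\begin{equation}\label{diff}
W_t=\Delta\Psi-\Div J-F_5W-\hat f,\qquad v_t=\Delta v-\hat g,
\end{equation}
where
\begin{align*}
\Psi&=\frac{M_1^{\alpha+1}-M_2^{\alpha+1}}{\alpha+1}\in H^1_0,&
J&=(M_1^\gamma-M_2^\gamma)\nabla\rho_1+M_2^\gamma\nabla v,\\
\hat f&=\tilde f(M_1^\beta,\rho_1)-\tilde f(M_2^\beta,\rho_2),&
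\hat g&=G_1v+\bigl(g_2(\rho_1)-g_2(\rho_2)\bigr)M_1+g_2(\rho_2)W .
\end{align*}
For $p\ge1$ we have $m^{p-1}|W|\le|M_1^p-M_2^p|\le p\,m^{p-1}|W|$. Since $m$ is bounded and $\beta-1\ge\alpha/2$, it follows that
\[
\Psi W\ge\frac{h^2}{\alpha+1},\qquad |\Psi|\le Ch,\qquad
|J|\le Cm^\sigma(h+|\nabla v|),\qquad |\hat f|\le C(h+|v|).
\]
Multiplication by the Lipschitz function $g_2(\rho_2)$ is bounded on $H^1_0$, and hence on $H^{-1}$. Since $\|W\|_{-1}=\|\nabla z\|$, this gives
\[
\|\hat g\|_{-1}\le C(\|v\|+\|\nabla z\|).
\]

Test the first equation of \eqref{diff} with $z$. As $(\nabla\Psi,\nabla z)=(\Psi,W)$, we get
\begin{equation}\label{ez}
\frac12\frac{d}{dt}\|\nabla z\|^2+\frac{\|h\|^2}{\alpha+1}+F_5\|\nabla z\|^2
\le(J,\nabla z)-(\hat f,z)\le C\sqrt D\,\bigl(\|m^\sigma\nabla z\|+\|z\|\bigr).
\end{equation}
Test the second equation with $v$. Using $\|v\|^2\le\|v\|_{-1}\|\nabla v\|$ and Young's inequality, we get
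\begin{equation}\label{ev}
\frac12\frac{d}{dt}\|v\|^2+\|\nabla v\|^2\le\|\hat g\|_{-1}\|\nabla v\|
\le\frac12\|\nabla v\|^2+C_1\bigl(\|\nabla z\|^2+\|v\|_{-1}^2\bigr).
\end{equation}
Set $\kappa=F_5/(2C_1)$ and add $\kappa$ times \eqref{ev} to \eqref{ez}. The result is
\[
\tfrac12E'+cD\le C\sqrt D\,\bigl(\|m^\sigma\nabla z\|+\sqrt P\bigr)+CP,
\]
and Young's inequality gives the first claim.

By \eqref{diff}, $z_t=-\Psi-F_5z-A^{-1}(\Div J+\hat f)$. The bounds above therefore give $\|z_t\|+\|v_t\|_{-1}\le C\sqrt D$. The second claim follows from $|P'|\le2\|z\|\|z_t\|+2\|v\|_{-1}\|v_t\|_{-1}$.
\end{proof}

In particular $E'\le CE$, so
\begin{equation}\label{lip}
E(t)\le e^{Ct}E(0).
\end{equation}
The next lemma deals with the degeneracy. It concerns a single instant of time.

\begin{lemma}\label{cacc}
For each $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$ and the parameters, such that for all $u_1,u_2\in B$
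\[
\|m^\sigma\nabla z\|^2\le\varepsilon D+C_\varepsilon P .
\]
\end{lemma}

\begin{proof}
By \eqref{holder} and the positive invariance of $B$, we have $0\le m\le R$ and $|m(x)-m(y)|\le R|x-y|^\theta$. Given $\delta>0$, put $\ell=(\delta/R)^{1/\theta}$ and
\[
\eta(x)=\bigl(1-\ell^{-1}\dist(x,\{m\ge2\delta\})\bigr)_+ ,
\]
with $\eta=0$ if $\{m\ge2\delta\}$ is empty. Then $0\le\eta\le1$ and $|\nabla\eta|\le\ell^{-1}$. Moreover, $\eta=1$ where $m\ge2\delta$, and $m\ge\delta$ where $\eta>0$. Consequently
\[
m^{2\sigma}\le(2\delta)^{2\sigma}+R^{2\sigma}\eta,\qquad \eta|W|\le\delta^{-\alpha/2}h .
\]
Testing $-\Delta z=W$ with $\eta z\in H^1_0$ gives
\[
\int_\Omega\eta|\nabla z|^2=\int_\Omega\eta Wz-\int_\Omega z\,\nabla\eta\cdot\nabla z
\le\bigl(\delta^{-\alpha/2}\|h\|+\ell^{-1}\|\nabla z\|\bigr)\|z\| .
\]
Hence $\|m^\sigma\nabla z\|^2\le(2\delta)^{2\sigma}D+C_\delta\sqrt{DP}$. Since $\sigma>0$, we may choose $\delta$ with $(2\delta)^{2\sigma}=\varepsilon/2$. Young's inequality finishes the proof.
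\end{proof}

On $X=H^{-1}\times L^2$, consider the two norms whose squares are $E$ and $P$:
\[
\|(W,v)\|_X^2=\|W\|_{-1}^2+\kappa\|v\|^2,\qquad
\|(W,v)\|_Y^2=\|A^{-1}W\|^2+\|v\|_{-1}^2 .
\]
The embeddings $H^1_0\subset L^2\subset H^{-1}$ are compact, so the unit ball of $X$ is totally bounded in the norm $\|\cdot\|_Y$.

\begin{proposition}\label{contr}
There are $\tau>0$ and $q\in(0,1)$, depending only on the parameters, such that
\[
\|S(\tau)u_1-S(\tau)u_2\|_X\le q\bigl(\|u_1-u_2\|_X+\|u_1-u_2\|_Y\bigr)\qquad(u_1,u_2\in B).
\]
\end{proposition}

\begin{proof}
Add the two inequalities of Lemma \ref{energy}. By Lemma \ref{cacc} with small $\varepsilon$ and Young's inequality, there is $C_2>0$ such that
\[
E'+|P'|\le-cD+C_2P .
\]
Put $\tau=1/C_2$ and
\[
\Lambda(t)=E(t)+(1-t/\tau)P(t),\qquad0\le t\le\tau .
\]
Since $\Lambda\le E+P\le CD$, we obtain
\[
\Lambda'\le E'+|P'|-P/\tau\le-cD\le-c_1\Lambda
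\]
for some $c_1>0$. Therefore $E(\tau)=\Lambda(\tau)\le e^{-c_1\tau}\bigl(E(0)+P(0)\bigr)$. Take square roots and set $q=e^{-c_1\tau/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{constr}

The semigroup is given by (A). It remains to construct $\M$.

\paragraph{Step 1: covering in $X$.}
Fix $\varepsilon>0$ with $\lambda:=q(1+\varepsilon)<1$. Cover the closed unit ball of $X$ by $K$ sets of $Y$-diameter at most $\varepsilon$. By translation and scaling, any subset of $B$ of $X$-diameter at most $d$ splits into at most $K$ pieces of $Y$-diameter at most $\varepsilon d$. By Proposition \ref{contr}, $S(\tau)$ maps each piece onto a subset of $B$ of $X$-diameter at most $\lambda d$. By induction, $S(n\tau)B$ is the union of at most $K^n$ sets of $X$-diameter at most $C\lambda^n$.

\paragraph{Step 2: covering in $V$.}
Let $\|w\|_{C^\theta(\Ob)}\le C$, $x\in\Ob$ and $0<\ell\le1$. Since $\partial\Omega$ is smooth, there is a nonnegative $\phi\in C_c^\infty(\Omega)$, supported within distance $\ell$ of $x$, with $\int\phi=1$ and $\|\nabla\phi\|\le C\ell^{-1-N/2}$. Thus
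\[
|w(x)|\le C\ell^\theta+|(w,\phi)|\le C\ell^\theta+C\ell^{-1-N/2}\|w\|_{-1}.
\]
Optimizing in $\ell$ gives $\|w\|_{L^\infty}\le C\|w\|_{-1}^\nu$ with $\nu=\theta/(\theta+1+N/2)$. (This is trivial if $\|w\|_{-1}\ge1$.) By \eqref{holder}, we may apply it to $W$, $v$ and $\partial_jv$ whenever $(W,v)$ is a difference of two points of $B$. Since $\|\partial_jv\|_{-1}\le\|v\|$, we get
\[
\|u_1-u_2\|_V\le C\|u_1-u_2\|_X^\nu\qquad(u_1,u_2\in B).
\]
Put $\mu=\lambda^\nu<1$. By Step 1, for every $n\ge0$,
\begin{equation}\label{cover}
S(n\tau)B\ \text{ is the union of at most $K^n$ nonempty sets of $V$-diameter at most }C\mu^n .
\end{equation}

\paragraph{Step 3: the attractor.}
Choose one point from each set in \eqref{cover}, and call the resulting finite set $\Gamma_n$. Define
\[
\M_0=\bigcup_{n\ge0}\ \bigcup_{t\ge0}S(t)\Gamma_n\subset B,\qquad \M=\text{the closure of $\M_0$ in }V .
\]

\emph{Proof of (i).} By \eqref{holder} and the Arzel\`a--Ascoli theorem, $\M$ is a compact subset of $V_+$ and is bounded by $R$ in $C^\theta\times C^{2+\theta}$.

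\smallskip
\emph{Proof of (ii).} Clearly $S(t)\M_0\subset\M_0$. Let $u_k\in\M_0$ converge to $u$ in $V$. Then $\|u\|_V\le R_0+1$, so $S(t)u_k\to S(t)u$ in $X$ by \eqref{lip}. The set $\M$ is compact in $V$, hence closed in $X$. Thus $S(t)u\in\M$.

\smallskip
\emph{Proof of (iii).} Let $a=\tau^{-1}\log(1/\mu)$ and $n=\lfloor t/\tau\rfloor$. Since $S(t)B\subset S(n\tau)B$, every point of $S(t)B$ lies within $C\mu^n\le Ce^{-at}$ of $\Gamma_n\subset\M$. Now let $u\in V_+$ with $\|u\|_V\le s$. For $t\ge T(s)$, \eqref{absorb} gives $\dist_V(S(t)u,\M)\le Ce^{-a(t-T(s))}$. For $t\le T(s)$, (A) bounds this distance by $C(1+s^r)$. So (iii) holds with $Q(s)=C(1+s^r)e^{aT(s)}$.

\smallskip
\emph{Proof of (iv).} Fix $n\ge1$. A point $S(t)u$ with $u\in\Gamma_k$ belongs to $S(n\tau)B$ if $k\ge n$ or $t\ge n\tau$. All such points are covered by the sets in \eqref{cover}. The remaining points of $\M_0$ lie on the arcs
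\[
\{S(t)u:\ 0\le t\le n\tau\},\qquad u\in\Gamma_0\cup\dots\cup\Gamma_{n-1},
\]
of which there are at most $nK^n$. Cut $[0,n\tau]$ into intervals of length at most $\mu^{2n/\theta}$. By \eqref{holder}, this splits each arc into at most $1+n\tau\mu^{-2n/\theta}$ pieces of $V$-diameter at most $R\mu^n$. Taking closures, we cover $\M$ by at most
\[
K^n+nK^n\bigl(1+n\tau\mu^{-2n/\theta}\bigr)
\]
sets of $V$-diameter at most $C\mu^n$. Letting $n\to\infty$, we conclude that the fractal (upper box-counting) dimension satisfies
\[
\dim_V\M\le\frac{\log K}{\log(1/\mu)}+\frac2\theta .
\]

All the constants in the construction depend only on the parameters. This completes the proof. \qed

\end{document}
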